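\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathbf{m}}
\newcommand{\tm}{\widetilde{\mathbf{m}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Boundedness for all diffusivities and the sharp stability threshold of a
parabolic-elliptic system for biological transport networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract:}
We study the Dirichlet problem for the network formation model
\[
\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,\qquad
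-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla p]=S.
\]
In two dimensions, Carrillo, Li and Xie proved boundedness, uniqueness and exponential decay of
classical solutions when $\gamma\ge1$ and $\kappa$ is large. We show that for every $\kappa>0$ and
$\gamma\ge\frac12$ the weak solution is unique, regular and uniformly bounded, and that it converges
to a single steady state when $\gamma$ is an integer. For $\gamma\ge1$, in two and three dimensions,
the semi-trivial steady state attracts all solutions exactly when $\kappa\ge\kappa_c$, where
$\kappa_c$ is the threshold of linear stability. This confirms their conjecture. The transition at
$\kappa_c$ is continuous, and we find its critical exponent. For $\gamma<1$ the two-dimensional
transition is discontinuous. In three dimensions we also show that weak solutions with finite
dissipation eventually become classical if $\kappa$ is above or slightly below $\kappa_c$.}

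\section{Introduction and main results}

Leaf veins and blood vessels adjust their conductance to the flow that they carry. Hu and Cai
\cite{HC13,HC19} described this adaptation first on graphs and then in the continuum. Their continuum
model couples a conductance vector $\m(x,t)\in\R^n$ to a pressure $p(x,t)$ through
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,&&x\in\Omega,\ t>0,\\
&-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla p]=S,&&x\in\Omega,\ t>0,\\
&\m=\mathbf 0,\quad p=0,&&x\in\partial\Omega,\ t>0,\\
&\m(x,0)=\m_0(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
Here $S=S(x)$ represents sources and sinks, $\kappa$ is the diffusivity, and $\gamma$ is the metabolic
exponent. The values $\gamma=1$ and $\gamma=\frac12$ are used for leaves and for blood vessels,
respectively. When $\gamma=\frac12$, the term $\m/|\m|$ may take any value in the closed unit ball at
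points where $\m=\mathbf 0$.

The system is the gradient flow of
\begin{equation}\label{energy}
\E(\m)=\int_\Omega\Big(\frac\kappa2|\nabla\m|^2+\frac1{2\gamma}|\m|^{2\gamma}\Big)
+\frac12\int_\Omega\big(|\nabla p|^2+(\m\cdot\nabla p)^2\big)=:J(\m)+\Pi(\m).
\end{equation}
A \emph{weak solution} is a distributional solution such that, for every $T>0$,
\[
\m\in L^\infty(0,T;H^1_0\cap L^{2\gamma}),\quad \m_t\in L^2(0,T;L^2),\quad
p\in L^\infty(0,T;H^1_0),\quad \m\cdot\nabla p\in L^\infty(0,T;L^2).
\]
A \emph{steady state} is a weak solution that does not depend on $t$. Haskovec, Markowich and Perthame
\cite{HMP} constructed weak solutions for $\gamma\ge1$ and $\m_0\in H^1_0\cap L^{2\gamma}$. The range
$\gamma\ge\frac12$ is covered in \cite{HMPS}. These solutions satisfy
\begin{equation}\label{enineq}
\E(\m(t))+\int_0^t\|\m_t\|_{L^2}^2\le\E(\m_0).
\end{equation}

The energy controls the cubic term only in $L^1$, and it does not bound the coefficients of the
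pressure equation. Partial regularity and local classical solvability are studied in \cite{LX,Xu17}.
For $n=2$, Xu proved that steady states are classical \cite{Xu18} and that weak solutions are locally
H\"older continuous \cite{Xu23}. These results give no bounds as $t\to\infty$. Such bounds were
obtained by Carrillo, Li and Xie \cite{CLX} for $n=2$, $\gamma\ge1$ and $\kappa>\widetilde\kappa$, where
the $\widetilde\kappa$ given by their proof depends on $\m_0$. In that regime they showed that classical
solutions are bounded, unique, and converge exponentially to the semi-trivial steady state
$(\mathbf 0,p_*)$, where
\[
-\Delta p_*=S\ \text{ in }\Omega,\qquad p_*=0\ \text{ on }\partial\Omega.
\]
No network survives in this regime. In \cite[Remark 1.3]{CLX} they conjectured that there is a critical
diffusivity, possibly the threshold of linear instability studied in \cite[Section 5.3]{HMP}. They also
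asked whether the corresponding phase transition is continuous.

We remove the restriction on $\kappa$ and answer both questions. Throughout the paper,
$\Omega\subset\R^n$ is a bounded smooth domain, $n\in\{2,3\}$, $\kappa>0$, $\gamma\ge\frac12$ and
$0\not\equiv S\in H^2$. We put $X=(H^2\cap H^1_0)^n$.

\begin{theorem}\label{th1}
Let $n=2$, $\kappa>0$, $\gamma\ge\frac12$ and $\m_0\in H^1_0$. Then \eqref{P} has exactly one weak
solution, and it has the following properties.
\begin{itemize}
\item[i)] For every $\tau>0$, and also for $\tau=0$ if $\m_0\in X$,
\begin{equation}\label{bound}
\sup_{t\ge\tau}\big(\|\m(t)\|_{H^2}+\|(\m\cdot\nabla p)(t)\|_{H^2}+\|p(t)\|_{H^3}\big)<\infty.
\end{equation}
The upper limit of this sum as $t\to\infty$ has a bound independent of $\m_0$. If $\gamma>\frac12$,
the solution is classical for $t>0$.
\item[ii)] Every sequence $t_k\to\infty$ has a subsequence along which $\m(t_k)$ converges uniformly to
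a steady state. If $\gamma$ is an integer, then $(\m,p)(t)$ converges in $H^2\times H^3$ to a single
steady state as $t\to\infty$.
\end{itemize}
\end{theorem}

For $\gamma\ge1$, the linearization at $(\mathbf 0,p_*)$ is
$\bv_t-\kappa\Delta\bv+\sigma\bv=(\bv\cdot\nabla p_*)\nabla p_*$, where $\sigma=1$ if $\gamma=1$ and
$\sigma=0$ if $\gamma>1$. Its principal eigenvalue and its stability threshold are
\begin{equation}\label{kc}
\begin{aligned}
\mu&=\inf_{\mathbf 0\ne\bv\in H^1_0}
\frac{\int_\Omega\big(\kappa|\nabla\bv|^2+\sigma|\bv|^2-(\bv\cdot\nabla p_*)^2\big)}{\int_\Omega|\bv|^2},\\
\kappa_c&=\sup_{\mathbf 0\ne\bv\in H^1_0}
\frac{\big(\int_\Omega\big((\bv\cdot\nabla p_*)^2-\sigma|\bv|^2\big)\big)_+}{\int_\Omega|\nabla\bv|^2}.
\end{aligned}
\end{equation}
Thus $\kappa_c>0$ unless $\gamma=1$ and $\|\nabla p_*\|_{L^\infty}\le1$. For $\kappa>\kappa_c$ we have
$\mu\ge\lambda_1(\kappa-\kappa_c)$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.
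Set
\[
\beta=\frac1{2\gamma-2}\quad\text{if }1<\gamma<2,\qquad
\beta=\frac12\quad\text{if }\gamma=1\text{ or }\gamma\ge2.
\]

\begin{theorem}\label{th2}
Let $n\in\{2,3\}$ and $\gamma\ge1$.
\begin{itemize}
\item[i)] If $\kappa\ge\kappa_c$, then $(\mathbf 0,p_*)$ is the only steady state, and every weak
solution satisfies
\begin{equation}\label{decay}
\|\m(t)\|_{L^2}\le\|\m_0\|_{L^2}\,e^{-\mu t}\ \text{ if }\kappa>\kappa_c,\qquad
\|\m(t)\|_{L^2}\le Ct^{-\beta}\ \text{ if }\kappa=\kappa_c.
\end{equation}
The exponential rate $\mu$ is optimal.
\item[ii)] Let $\kappa\ge\kappa_c$, and if $n=3$ assume that $\m_t\in L^2(0,\infty;L^2)$. Then for
large $t$ the quantity $\|\m(t)\|_{H^2}+\|p(t)-p_*\|_{H^3}^{1/2}$ is at most $Ce^{-\mu t}$ if
$\kappa>\kappa_c$, and at most $Ct^{-\beta}$ if $\kappa=\kappa_c$.
\item[iii)] If $\kappa<\kappa_c$, then $\E$ has minimizers, and they are steady states with
$\m\not\equiv\mathbf 0$. There are arbitrarily small $\m_0\in X$ for which every weak solution obeying
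\eqref{enineq} satisfies $\inf_{t>0}\|\m(t)\|_{L^2}>0$.
\item[iv)] There are $c,C>0$ such that, for $\kappa_c/2\le\kappa<\kappa_c$, every steady state satisfies
$\|\nabla\m\|_{L^2}\le C(\kappa_c-\kappa)^\beta$ and every minimizer of $\E$ satisfies
$\|\nabla\m\|_{L^2}\ge c(\kappa_c-\kappa)^\beta$.
\end{itemize}
\end{theorem}

Part ii) for $n=3$ rests on the following regularity result. Its integrability assumption holds for the
solutions of \cite{HMP}, by \eqref{enineq}.

\begin{theorem}\label{th3}
Let $n=3$ and $\gamma\ge1$. There is $\eps_0=\eps_0(\Omega,S,\gamma)>0$ with the following property. If
$\kappa>\kappa_c-\eps_0$, then every weak solution with $\m_t\in L^2(0,\infty;L^2)$ is classical after
some time $\tau$, satisfies \eqref{bound}, and has the properties in Theorem \ref{th1} ii). In
particular, all steady states are classical.
\end{theorem}

For $\gamma<1$ the transition is of the other type.

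\begin{theorem}\label{th4}
Let $n=2$ and $\frac12\le\gamma<1$. Let $\kappa_s$ be the supremum of those $\kappa$ for which a steady
state with $\m\not\equiv\mathbf 0$ exists, with $\kappa_s=0$ if there are none. Then
$\kappa_s<\infty$, and $\kappa_s>0$ once $S$ is multiplied by a large enough constant. If
$\kappa>\kappa_s$, then $\m$ vanishes identically after a finite time, for every $\m_0\in H^1_0$. If
$\kappa_s>0$, then a steady state with $\m\not\equiv\mathbf 0$ exists at $\kappa=\kappa_s$, and the
$L^2$ norms of all such steady states with $\kappa\ge\kappa_s/2$ have a positive lower bound.
\end{theorem}

\begin{remark}
Theorems \ref{th1} and \ref{th2} contain the four assertions of \cite[Theorem 1.1]{CLX}, each for the
largest possible range of $\kappa$. Boundedness and uniqueness hold for all $\kappa>0$. Uniqueness of
the steady state holds exactly for $\kappa\ge\kappa_c$, and its global exponential stability holds for
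$\kappa>\kappa_c$.
\end{remark}

\begin{remark}
Let $n=2$ and $\gamma=\frac12$. By \eqref{bound}, both $\m_t$ and $\Delta\m$ vanish almost everywhere on
$\{\m=\mathbf 0\}$. The equation then forces the multivalued term to vanish there too. This confirms,
in two dimensions, a conjecture made in \cite[Section 2]{HMPS}.
\end{remark}

\begin{remark}
Two questions are not settled here. For $n=3$ we do not exclude singularities before the time $\tau$ of
Theorem \ref{th3}, or for smaller $\kappa$. For non-integer $\gamma$, below the threshold, we prove
convergence to steady states only along subsequences.
\end{remark}

\noindent{\bf Main difficulties and outline of the approach.}
For $n=2$, the pressure estimate of \cite[Lemma 2.4]{CLX} bounds the $L^2$ norm of the cubic term by
$C(1+\|\Delta\m\|_{L^2})$. Diffusion absorbs this only when $\kappa$ is large. We replace the
coefficient of $\|\Delta\m\|_{L^2}$ by an arbitrarily small one. The gain comes from the fact that all
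possible pressures form a precompact set in $C(\overline\Omega)$. Interior logarithmic continuity of
the pressure is due to Xu \cite{Xu18}, and we prove the version up to the boundary that we need. The
outcome is the linear estimate $\|\Delta\m\|_{L^2}\le C(1+\|\m_t\|_{L^2})$. Together with the energy
dissipation, it bounds $\|\m_t\|_{L^2}$ uniformly in time.

The threshold comes from an identity, proved in Lemma \ref{le-comp}, which implies
\[
\|\m\cdot\nabla p\|_{L^2}^2+\frac{2\|\m\cdot\nabla p\|_{L^2}^4}{\|\nabla p_*\|_{L^2}^2}
\le\|\m\cdot\nabla p_*\|_{L^2}^2
\]
for fields $\m$ of any size. So the nonlinear problem dissipates the $L^2$ norm faster than its
linearization does. For $n=3$ the same comparison shows that $p$ is uniformly close to $p_*$ when $\m$
is small in $H^1$. This starts an iteration over scales of the kind used in partial regularity theory
(compare \cite{LX,Xu17}).

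Section \ref{s2} establishes boundedness and uniqueness. Section \ref{s3} deals with steady states, and
Section \ref{s4} with regularity in three dimensions. Section \ref{s5} treats the long-time behaviour
and completes the proofs. The standard results that we use are stated in the Appendix.

\medskip
\noindent{\bf Notation.}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Functions are
extended by zero outside $\Omega$. The subdifferential of $z\mapsto|z|^{2\gamma}/(2\gamma)$ is denoted by
$f$. Constants may depend on $\Omega,S,\gamma,\kappa$. In estimates at a fixed time they are uniform
for $\kappa$ in compact subsets of $(0,\infty)$. Constants in time-dependent estimates may also depend
on the solution.

\section{Boundedness and uniqueness of solutions}\label{s2}

Since $\m$ may be unbounded, we first identify the admissible test functions for the pressure. For
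$\m\in H^1_0$, let $V_\m=\{u\in H^1_0:\m\cdot\nabla u\in L^2\}$. This is a Hilbert space with norm
$(\|\nabla u\|^2+\|\m\cdot\nabla u\|^2)^{1/2}$.

\begin{lemma}\label{le-p}
The second equation of \eqref{P} has exactly one distributional solution $p=P[\m]$ in $V_\m$, and it may
be tested with every element of $V_\m$. With $w=\m\cdot\nabla p$ we have
\begin{equation}\label{pbasic}
\|\nabla p\|^2+\|w\|^2=\int_\Omega Sp\le\|\nabla p_*\|^2,\qquad\|p\|_\infty\le C,
\end{equation}
where $C$ does not depend on $\m$.
\end{lemma}

\begin{proof}
We show that $C_c^\infty(\Omega)$ is dense in $V_\m$. By truncation it is enough to approximate a
bounded $u\in V_\m$. Take cut-offs $\chi_\eps\in C_c^\infty(\Omega)$ that equal $1$ at distance more
than $\eps$ from $\partial\Omega$ and satisfy $|\nabla\chi_\eps|\le C/\eps$. By Hardy's inequality,
$u\nabla\chi_\eps$ and $\m\cdot\nabla\chi_\eps$ tend to zero in $L^2$. Hence $\chi_\eps u\to u$ in
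$V_\m$, and we may assume that $u$ has compact support. For a mollifier $\varrho_\eps$, the commutator of
DiPerna and Lions \cite{DL} is
\[
\m\cdot\nabla(\varrho_\eps*u)-\varrho_\eps*(\m\cdot\nabla u)
=\int u(y)\big(\m(x)-\m(y)\big)\cdot\nabla\varrho_\eps(x-y)\,dy+\varrho_\eps*(u\,\nabla\cdot\m).
\]
Its $L^2$ norm is at most $C\|u\|_\infty\|\nabla\m\|$. It tends to zero for smooth $\m$, and therefore
for all $\m\in H^1_0$. This proves density.

Existence and uniqueness now follow from the Riesz representation theorem. Test with $p$ and use
$\int Sp=\int\nabla p_*\cdot\nabla p$ to get the first estimate. Test with $(\pm p-k)_+$ and use Lemma
\ref{A1} to get the second.
\end{proof}

We keep the notation $p=P[\m]$ and $w=\m\cdot\nabla p$, and we put
\[
F(\m)=w\nabla p,\qquad\Lambda=\|\nabla p\|_4+\|w\|_4.
\]
At almost every time, a weak solution satisfies
\begin{equation}\label{E}
-\kappa\Delta\m+\xi=F(\m)+\g,\qquad\xi\in f(\m)\ \text{a.e.},\qquad
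\m\in H^1_0\cap L^{2\gamma},\quad\g\in L^2,
\end{equation}
with $\g=-\m_t$. By bounded approximation, \eqref{E} may be tested with any field in
$H^1_0\cap L^\infty$. For $x\in\Omega$ and $B_r=B_r(x)$ we define
\[
\omega(r)=\operatorname*{ess\,osc}_{B_r}p,\qquad e(r)=\int_{B_r}(|\nabla p|^2+w^2),\qquad
M(r)=\frac1{|B_r|}\int_{B_r}|\m|^2.
\]
The balls may cross $\partial\Omega$, and all estimates below are uniform in $x$.

\begin{lemma}\label{le-loc}
Let $\m$ solve \eqref{E}. For every Lipschitz function $\zeta$ on $\R^n$,
\begin{equation}\label{locen}
\kappa\int\Big(\zeta|\nabla\m|^2+\frac12\nabla\zeta\cdot\nabla|\m|^2\Big)+\int\zeta|\m|^{2\gamma}
=\int\zeta(w^2+\g\cdot\m).
\end{equation}
Moreover,
\begin{equation}\label{mean}
M(r/8)\le M(r)+Cr^{2-n}\int_{B_r}(w^2+|\g||\m|).
\end{equation}
Finally, for every Lipschitz function $\eta$ with $0\le\eta\le1$ that vanishes outside $B_r$,
\begin{equation}\label{cacc}
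\int\eta^2(|\nabla p|^2+w^2)\le C\omega(r)^2\int(1+|\m|^2)|\nabla\eta|^2+C\omega(r)r^n.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{E} with $\zeta\m\min\{1,k/|\m|\}$ and let $k\to\infty$. Since $F(\m)\cdot\m=w^2\in L^1$,
dominated convergence gives \eqref{locen}. Now choose the radial function $\zeta$ that vanishes outside
$B_r$ and solves
\[
-\Delta\zeta=|B_{r/8}|^{-1}1_{B_{r/8}}-|B_r|^{-1}1_{B_r}.
\]
It satisfies $0\le\zeta\le Cr^{2-n}$, so \eqref{mean} follows. For \eqref{cacc}, test the pressure
equation with $(p-c)\eta^2$. Here $c$ is the mean of $p$ over $B_r$ if $B_r\subset\Omega$, and $c=0$
otherwise. In both cases $|p-c|\le\omega(r)$ in $B_r$.
\end{proof}

\begin{lemma}\label{le-bdd}
Let $\m$ solve \eqref{E} with $\|\m\|_\infty+\|\g\|\le K$. Then $\m\in X$, $\|\m\|_{H^2}\le C(K)$, and
\begin{equation}\label{mono}
\kappa\|\Delta\m\|\le\|F(\m)\|+\|\g\|.
\end{equation}
\end{lemma}

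\begin{proof}
The pressure equation is now uniformly elliptic. By the De Giorgi--Nash theorem up to the boundary
\cite[Theorem 8.29]{GT}, $\omega(r)\le Cr^\alpha$ for some $\alpha\in(0,\frac14]$. Then \eqref{cacc}
gives $e(r)\le Cr^{n-2+2\alpha}$. Hence $h=F(\m)+\g-\xi$ satisfies
$\int_{B_r}|h|\le Cr^{n-2+2\alpha}$. The gradient bound for the Green function of $-\Delta$ gives
$|\nabla\m(x)|\le C\int|h(y)||x-y|^{1-n}\,dy$. Splitting this integral into dyadic annuli, we find
\[
\int_{B_r}|\nabla\m|\le Cr^{n-1+2\alpha}.
\]
By Morrey's lemma, $\m$ is bounded in $C^{2\alpha}(\overline\Omega)$. The Schauder estimate
\cite[Theorems 8.33 and 8.34]{GT} then bounds $\nabla p$ in $L^\infty$. So $h$ is bounded in $L^2$ and
$\m$ is bounded in $X$. Inequality \eqref{mono} follows from Lemma \ref{A3} i).
\end{proof}

The next lemma supplies the small factor that replaces the largeness of $\kappa$.

\begin{lemma}\label{le-mod}
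Let $n=2$. For all $\m\in H^1_0$ and all $r$ below a constant depending only on $\Omega$,
\begin{equation}\label{CL}
\omega(r^2)^2\le C\Big(\frac{e(r)}{\log(1/r)}+r^4\Big).
\end{equation}
For each $\eps>0$ there is $C_\eps$, independent of $\m$, such that
\begin{equation}\label{small}
\|\nabla p\|_4^2\le\eps\|\Delta p\|+C_\eps\qquad\text{whenever }p=P[\m]\in H^2.
\end{equation}
\end{lemma}

\begin{proof}
We use the Courant--Lebesgue argument. There is $\rho\in(r^2,r)$ such that $p$ is absolutely continuous
on $\partial B_\rho$, vanishes on $\partial B_\rho\setminus\overline\Omega$, and satisfies
$\rho\int_{\partial B_\rho}|\nabla p|^2\le e(r)/\log(1/r)$. The oscillation of $p$ on this circle is at
most $(2\pi e(r)/\log(1/r))^{1/2}$.

Let $k_0$ be the maximum of $p$ on the circle. If $B_\rho\not\subset\Omega$, then the circle meets
$\R^2\setminus\overline\Omega$ because $\rho$ is small, and so $k_0\ge0$. In either case
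$(p-k)_+1_{B_\rho}\in V_\m$ for all $k\ge k_0$. Testing with these functions and applying Lemma \ref{A1}
gives $p\le k_0+C\rho^2$ in $B_\rho$. The same argument applies to $-p$, and \eqref{CL} follows.

By \eqref{pbasic} and \eqref{CL}, the functions $P[\m]$, $\m\in H^1_0$, are uniformly bounded,
equicontinuous, and zero on $\partial\Omega$. Given $\delta>0$, there is therefore a finite set of
functions $\chi\in C_c^\infty(\Omega)$ such that each $p=P[\m]$ satisfies $\|p-\chi\|_\infty\le\delta$
for one of them. The Gagliardo--Nirenberg inequality
$\|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{H^2}$ gives
\[
\|\nabla p\|_4^2\le C\delta\|\Delta(p-\chi)\|+2\|\nabla\chi\|_4^2\le C\delta\|\Delta p\|+C_\delta.
\qedhere
\]
\end{proof}

We can now prove the main two-dimensional estimate.

\begin{lemma}\label{le-key}
Let $n=2$, and let $\m$ solve \eqref{E} with $\|\nabla\m\|\le K$. Then $\m\in X$ and
\begin{equation}\label{key}
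\|\Delta\m\|+\Lambda^2\le C(K)(1+\|\g\|).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\m$ is bounded, by a logarithmic iteration in the spirit of \cite{Xu18}. Put
$\ell=\log(1/r)$. In \eqref{cacc} take $\eta=1$ on $B_{r^2}$ and $\eta(y)=\ell^{-1}\log(r/|y-x|)$ on
$B_r\setminus B_{r^2}$. For a fixed $R>\operatorname{diam}\Omega+1$, the logarithmic Hardy inequality
gives
\[
\int|\m|^2|\nabla\eta|^2\le C\int_{B_R}\frac{|\m(y)|^2}{|y-x|^2\log^2(R/|y-x|)}\,dy\le CK^2.
\]
Since also $\int|\nabla\eta|^2=2\pi/\ell$, we obtain $e(r^2)\le C(\omega(r)^2+r^2)$. Start from $e\le C$
and alternate this inequality with \eqref{CL}. This gives, in turn,
\[
\omega(r^2)^2\le C\ell^{-1},\qquad e(r^4)\le C\ell^{-1},\qquad
\omega(r^8)^2\le C\ell^{-2},\qquad e(r^{16})\le C\ell^{-2}.
\]
Thus $e(r)\le C\log^{-2}(1/r)$. We also have $\int_{B_r}|\g||\m|\le Cr^{1/2}\|\g\|\|\m\|_4$. So the error
terms in \eqref{mean} are summable over the radii $8^{-j}r$, uniformly in $x$. By Lebesgue's
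differentiation theorem, $\m\in L^\infty$. Lemmas \ref{le-bdd} and \ref{A2} now give $\m\in X$ and
$p\in H^3$.

Next, as in \cite[Lemma 2.4]{CLX}, multiply the pressure equation by $-\Delta p$. Since $w\m\in H^1_0$,
we have $\int\nabla\cdot(w\m)\Delta p=\sum_i\int\partial_i(w\m)\cdot\nabla\partial_ip$. Using
$\m\cdot\nabla\partial_ip=\partial_iw-\partial_i\m\cdot\nabla p$, we find
\[
D^2:=\|\Delta p\|^2+\|\nabla w\|^2
=\sum_i\int\big(\partial_iw\,\partial_i\m\cdot\nabla p-w\,\partial_i\m\cdot\nabla\partial_ip\big)
-\int S\Delta p\le CD(\Lambda\|\nabla\m\|_4+1).
\]
Ladyzhenskaya's inequality $\|u\|_4^2\le C\|u\|\|u\|_{H^1}$ and \eqref{pbasic} give $\Lambda^2\le CD$.
Hence
\[
\Lambda^2\le CD\le C(1+\|\nabla\m\|_4^2)\le C(1+K\|\Delta\m\|).
\]
Now \eqref{small} yields
\[
\|F(\m)\|\le\|w\|_4\|\nabla p\|_4\le CD^{1/2}(\eps D+C_\eps)^{1/2}
\le C\sqrt\eps\,K\|\Delta\m\|+C_\eps'.
\]
Choose $\eps$ so that $C\sqrt\eps\,K\le\kappa/2$ and insert this in \eqref{mono}.
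\end{proof}

We turn to differences of solutions. Quantities that belong to a second field $\tm$ carry a tilde.

\begin{lemma}\label{le-diff}
Let $\m,\tm\in H^1_0$ and $\phi=\m-\tm$.
\begin{itemize}
\item[i)] If $\tm\in X$ or $\phi\in L^\infty$, then
\begin{equation}\label{diff}
\|\nabla(p-\tilde p)\|^2+\|w-\tilde w\|^2\le\|\phi\cdot\nabla\tilde p\|^2+\|\tilde w\phi\|^2.
\end{equation}
In particular, $F$ is Lipschitz in the $L^2$ norm on bounded subsets of $X$.
\item[ii)] If $\phi\in L^\infty$, then
$\Pi(\m)-\Pi(\tm)=-\frac12\int(\tilde w\nabla p+w\nabla\tilde p)\cdot\phi$.
\item[iii)] Let $\m,\tm$ be weak solutions. On a time interval where $\|\tm\|_{H^2}\le K$, we have
\begin{equation}\label{ws}
\frac d{dt}\|\phi\|^2\le C(K)\|\phi\|^2.
\end{equation}
If $n=2$, then on a time interval where $\|\nabla\m\|+\|\nabla\tm\|\le K$, we have
\begin{equation}\label{ww}
\frac d{dt}\|\phi\|^2\le C(K)\big(1+\|\m_t\|^2+\|\tm_t\|^2\big)\|\phi\|^2.
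\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi=p-\tilde p$ and $d=w-\tilde w$. If $\tm\in X$, then $\tm$ and $\nabla\tilde p$ are bounded. So
under either assumption in i) we have $\psi\in V_\m\cap V_{\tm}$. Test both pressure equations with
$\psi$, subtract, and use $\m\cdot\nabla\psi=d-\phi\cdot\nabla\tilde p$. The result is
\[
\|\nabla\psi\|^2+\|d\|^2=\int\big(d\,\phi\cdot\nabla\tilde p-\tilde w\,\phi\cdot\nabla\psi\big),
\]
which implies \eqref{diff}. The Lipschitz property follows from
$F(\m)-F(\tm)=d\nabla p+\tilde w\nabla\psi$ and Lemma \ref{A2}.

For ii), recall that $\Pi(\m)=\frac12\int Sp$. Test the equation for $\tilde p$ with $p$, test the
equation for $p$ with $\tilde p$, and subtract.

For iii), note that in both cases $\tm(t)\in X$ for almost every $t$. In the second case this is Lemma
\ref{le-key}. Hence both equations may be tested with $\tm$ and, by \eqref{locen}, with $\m$. As $f$ is
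monotone,
\[
\frac12\frac d{dt}\|\phi\|^2+\kappa\|\nabla\phi\|^2\le
I:=\int\big(d\,\phi\cdot\nabla p+\tilde w\,\phi\cdot\nabla\psi\big).
\]
Since $\phi\cdot\nabla p=d-\tm\cdot\nabla\psi$, estimate \eqref{diff} gives $I\le C(K)\|\phi\|^2$ in the
first case. In the second case, \eqref{diff} and Ladyzhenskaya's inequality give
\[
I\le C(\Lambda^2+\tilde\Lambda^2)\|\phi\|_4^2
\le\kappa\|\nabla\phi\|^2+C(\Lambda^4+\tilde\Lambda^4)\|\phi\|^2,
\]
and we conclude by \eqref{key}.
\end{proof}

We call a weak solution \emph{strong} on a time interval if it is locally bounded in $X$ and locally
Lipschitz in $L^2$ there.

\begin{lemma}\label{le-local}
For every $K>0$ there are $\tau_K,K'>0$ such that, if $\m_0\in X$ and $\|\m_0\|_{H^2}\le K$, then
\eqref{P} has a strong solution on $[0,\tau_K]$ with $\|\m\|_{H^2}\le K'$. It coincides there with every
weak solution with the same data.

Every strong solution has a right derivative $\m_t$ at each time, satisfies \eqref{E} with $\g=-\m_t$
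at each time, and obeys
\begin{equation}\label{enid}
\frac d{dt}\E(\m)=-Y^2\quad\text{a.e.},\qquad Y(t):=\|\m_t(t)\|.
\end{equation}
If $\gamma>\frac12$, it is classical at interior times.
\end{lemma}

\begin{proof}
Choose $\zeta\in\partial J(\m_0)$. Then $\|\zeta-F(\m_0)\|$, $\|F(\m_0)\|$ and $\kappa\|\Delta\m_0\|$ are
bounded by some $C_0=C_0(K)$. Let $\pi$ be the $L^2$ projection onto the closed convex set
$\{\bv\in X:\kappa\|\Delta\bv\|\le4C_0\}$. By Lemma \ref{le-diff} i), $G=F\circ\pi$ is Lipschitz on
$L^2$, with some constant $L=L(K)\ge1$. Let $\m$ be the solution of $\m_t+\partial J(\m)\ni G(\m)$ given
by Lemma \ref{A3}. For $t\le\tau_K:=1/(4L)$ we have
\[
\|\m_t\|\le2C_0,\qquad\|G(\m)\|\le C_0+2C_0Lt\le2C_0,\qquad
\kappa\|\Delta\m\|\le\|\m_t\|+\|G(\m)\|\le4C_0.
\]
So $G(\m)=F(\m)$ on this interval, and $\m$ solves \eqref{P}. Uniqueness follows from \eqref{ws}. In
particular, every strong solution is locally of this form.

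Lemma \ref{le-diff} i) and ii) give $\frac d{dt}\Pi(\m)=-\int F(\m)\cdot\m_t$. With the chain rule for
$J$, this proves \eqref{enid}. Finally, $\m$ and $F(\m)$ are locally bounded in $H^2\subset C^{1/2}$ and
locally Lipschitz in $L^2$, so they are H\"older continuous in $(x,t)$. If $\gamma>\frac12$, the same
holds for $f(\m)$. The parabolic and elliptic Schauder estimates then show that the solution is
classical.
\end{proof}

\begin{lemma}\label{le-global}
Let $n=2$ and $\m_0\in H^1_0$. Then \eqref{P} has exactly one weak solution. It is strong for $t>0$ and
has the properties in Theorem \ref{th1} i).
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{ww} and Gronwall's lemma.

Suppose first that $\m_0\in X$, and let $\m$ be the maximal strong solution. By \eqref{enid},
$\|\nabla\m\|$ and $\int Y^2\,dt$ are bounded in terms of $\E(\m_0)$. Apply \eqref{ww} to $\m$ and
$\m(\cdot+h)$, use Gronwall's lemma, divide by $h^2$, and let $h\downarrow0$. This gives
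\begin{equation}\label{YY}
Y(t)\le CY(s)\qquad\text{for }0\le s\le t\le s+1,
\end{equation}
where $C$ depends on the solution only through $\E(\m_0)$. Thus $Y(t)\le CY(0)$ for $t\le1$. Averaging
in $s$ gives
\begin{equation}\label{Yav}
Y(t)^2\le\frac C\tau\int_{t-\tau}^tY^2\le\frac{C\E(\m_0)}\tau\qquad\text{for }0<\tau\le\min\{1,t\}.
\end{equation}
So $Y$ is bounded. By \eqref{key}, $\|\m\|_{H^2}$ is bounded as well, and the solution is global. Lemma
\ref{A2} gives the rest of \eqref{bound}.

For general $\m_0\in H^1_0$, approximate it in $H^1$ by data in $X$. The energies stay bounded, so
\eqref{ww} shows that the solutions converge in $C([0,T];L^2)$ for every $T$. The limit $\m$ lies in
$L^\infty(0,\infty;H^1_0)$ and has $\m_t\in L^2(0,\infty;L^2)$. By \eqref{Yav} and \eqref{key} it is
bounded in $X$ on $[\tau,\infty)$ for each $\tau>0$. By \eqref{ww} again, it agrees on that interval with
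the strong solution starting from $\m(\tau)$. Hence it is the required solution.

Finally, $Y(t)\to0$ by \eqref{Yav}. Once $Y\le1$, identity \eqref{locen} with $\zeta=1$ gives
$\kappa\|\nabla\m\|^2\le\|\nabla p_*\|^2+\|\m\|$. This bounds $\|\nabla\m\|$ independently of $\m_0$, and
\eqref{key} does the same for $\|\m\|_{H^2}$.
\end{proof}

\section{Uniqueness and multiplicity of stationary solutions}\label{s3}

In this section $n\in\{2,3\}$. We compare $p=P[\m]$ with $p_*$. Put
\[
\psi=p-p_*,\qquad w_*=\m\cdot\nabla p_*,\qquad W=\|w\|^2,\qquad W_*=\|w_*\|^2,\qquad
c_*=\frac2{\|\nabla p_*\|^2}.
\]
Since $\nabla p_*$ is bounded, $W_*\le C\|\m\|^2$.

\begin{lemma}\label{le-comp}
For every $\m\in H^1_0$,
\begin{gather}
W=W_*-2\|\nabla\psi\|^2-\|\m\cdot\nabla\psi\|^2,\label{ident}\\
W+c_*W^2\le W_*,\label{quartic}\\
-W_*\le2\big(\Pi(\m)-\Pi(\mathbf 0)\big)\le\min\{0,\,-W_*+\|w_*\m\|^2\},\label{Pi}\\
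\|\psi\|_\infty\le C\|\m\|_6.\label{psiinf}
\end{gather}
\end{lemma}

\begin{proof}
Both $p$ and $p_*$ belong to $V_\m$, and
\begin{equation}\label{psieq}
\int\big(\nabla\psi\cdot\nabla u+w\,\m\cdot\nabla u\big)=0\qquad\text{for all }u\in V_\m.
\end{equation}
Take $u=\psi$ and use $w=w_*+\m\cdot\nabla\psi$. This gives
\[
R:=\|\nabla\psi\|^2+\|\m\cdot\nabla\psi\|^2=-\int w_*\,\m\cdot\nabla\psi.
\]
Expanding $W=\|w_*+\m\cdot\nabla\psi\|^2$ now yields \eqref{ident}. We also see that
$R\le\|w_*\m\|^2$.

Taking $u=p$ gives $W=-\|\nabla\psi\|^2-\int\nabla\psi\cdot\nabla p_*\le\|\nabla\psi\|\|\nabla p_*\|$.
Together with \eqref{ident}, this proves \eqref{quartic}. Taking $u=p_*$ gives
\[
2\big(\Pi(\m)-\Pi(\mathbf 0)\big)=\int S\psi=\int\nabla p_*\cdot\nabla\psi=-\int ww_*=-W_*+R.
\]
With \eqref{pbasic}, this proves \eqref{Pi}. Finally, $u=(\pm\psi-k)_+$ gives
$\|\nabla u\|^2\le\frac14\int_{\{\pm\psi>k\}}w_*^2$, and Lemma \ref{A1} yields \eqref{psiinf}.
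\end{proof}

For the rest of this section $\gamma\ge1$. Set $N=\kappa\|\nabla\m\|^2+\sigma\|\m\|^2$ and
$\vartheta=\max\{1,\kappa_c/\kappa\}$. By \eqref{kc},
\begin{equation}\label{WN}
W_*\le N+(\kappa_c-\kappa)\|\nabla\m\|^2\le\vartheta N.
\end{equation}

\begin{lemma}\label{le-small}
If $\m$ solves \eqref{E} with $\|\g\|\le1$, then
\begin{equation}\label{stat}
\kappa\|\nabla\m\|^2\le\frac{\vartheta-1}2\|\nabla p_*\|^2+C\|\g\|^{1/2}.
\end{equation}
In particular, $(\mathbf 0,p_*)$ is the only steady state when $\kappa\ge\kappa_c$. The upper bound in
Theorem \ref{th2} iv) also holds.
\end{lemma}

\begin{proof}
Identity \eqref{locen} with $\zeta=1$ gives $N\le W+\|\g\|\|\m\|$. By \eqref{pbasic} it follows that
$\|\m\|\le C$, and so $N\le W+C\|\g\|$. Then \eqref{quartic} and \eqref{WN} give
\[
c_*W^2\le(\vartheta-1)W+C\|\g\|.
\]
Hence $W\le(\vartheta-1)/c_*+C\|\g\|^{1/2}$, which proves \eqref{stat}.

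For $\g=\mathbf 0$ we obtain uniqueness when $\kappa\ge\kappa_c$, and the upper bound when
$\beta=\frac12$. If $1<\gamma<2$, a steady state satisfies
$\kappa\|\nabla\m\|^2+\int|\m|^{2\gamma}=W\le W_*$. Therefore $\|\nabla\m\|\le C\|\m\|$ and, by
\eqref{WN},
\[
\|\nabla\m\|^{2\gamma}\le C\int|\m|^{2\gamma}\le C(\kappa_c-\kappa)\|\nabla\m\|^2.
\]
This is the upper bound with $\beta=1/(2\gamma-2)$.
\end{proof}

\begin{lemma}\label{le-min}
Theorem \ref{th2} iii) holds, and so does the lower bound in Theorem \ref{th2} iv).
\end{lemma}

\begin{proof}
By the density statement in the proof of Lemma \ref{le-p},
\[
\Pi(\m)=\sup_{u\in C_c^\infty(\Omega)}\int\Big(Su-\frac12|\nabla u|^2-\frac12(\m\cdot\nabla u)^2\Big).
\]
So $\Pi$ is lower semicontinuous in $L^2$, and the direct method gives a minimizer of $\E$ in
$H^1_0\cap L^{2\gamma}$. By Lemma \ref{le-diff} i) and ii), the derivative of $\Pi$ in a direction
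$\phi\in C_c^\infty$ is $-\int F(\m)\cdot\phi$. Thus every minimizer is a steady state.

Let $\delta=\kappa_c-\kappa>0$. Since $\kappa_c>0$, the supremum in \eqref{kc} is attained at some $\bv$
with $\|\nabla\bv\|=1$. Its Euler--Lagrange equation shows that $\bv\in X$. For $0<a\le1$, \eqref{Pi}
gives
\[
\E(a\bv)-\E(\mathbf 0)\le-\frac\delta2a^2+C(1-\sigma)a^{2\gamma}+Ca^4\le-\frac\delta2a^2+Ca^{2+1/\beta}.
\]
Taking for $a$ a small fixed multiple of $\delta^\beta$, we get
$\min\E-\E(\mathbf 0)\le-c\delta^{1+2\beta}$. On the other hand, \eqref{Pi} and \eqref{WN} give
\[
\E(\m)-\E(\mathbf 0)\ge\frac12(N-W_*)\ge-\frac\delta2\|\nabla\m\|^2.
\]
Hence minimizers satisfy $\|\nabla\m\|\ge c\delta^\beta$.

Finally, let $\m_0=a\bv$ with $a$ so small that $\E(\m_0)<\E(\mathbf 0)$. By \eqref{Pi} and
\eqref{enineq}, we have $C\|\m(t)\|^2\ge W_*\ge2(\E(\mathbf 0)-\E(\m_0))>0$ for all $t$.
\end{proof}

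\section{Eventual regularity in three dimensions}\label{s4}

In this section $n=3$. We need the oscillation of the pressure to decay when $\m$ is controlled only in
$L^6$. Estimates of this kind for non-uniformly elliptic equations go back to Trudinger \cite{Tr}. We
give the short proof, by the methods of De Giorgi and Moser, in order to cover boundary points.

\begin{lemma}\label{le-osc}
For every $K>0$ there are $\lambda\in(0,1)$ and $C>0$ such that, if $r$ is below a constant depending
only on $\Omega$ and $\int_{B_r}|\m|^6\le Kr^3$, then $\omega(r/4)\le\lambda\omega(r)+Cr^2$.
\end{lemma}

\begin{proof}
If $B_{r/2}\subset\Omega$, put $\rho=r/2$. Otherwise put $\rho=r$; then $\R^3\setminus\Omega$ occupies a
fixed fraction of $B_{3\rho/4}$. Rescale so that $\rho=1$. The source is then bounded by
$\delta=r^2\|S\|_\infty$.

Let $p^+$ and $p^-$ be the essential supremum and infimum of $p$ in $B_1$. After changing the signs of
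$p$ and $S$ if necessary, the set $\{p\le(p^++p^-)/2\}$ contains $B_1\setminus\Omega$ and a fixed
fraction of $B_{3/4}$. Put
\[
z=p^+-p+\delta,\qquad z_0=\tfrac12(p^+-p^-)+\delta,\qquad v=\big(\log(z_0/z)\big)_+.
\]
Then $v$ vanishes on that set, and $|S|/z\le1$. Write $A=\mathbf I+\m\otimes\m$, and let $\eta$ be a
cut-off in $B_1$. Testing with $\eta^2(1/z-1/z_0)_+$ gives
\[
\int\eta^2A\nabla v\cdot\nabla v\le C\int\big(A\nabla\eta\cdot\nabla\eta+\eta^2\big).
\]
By the Sobolev--Poincar\'e inequality, $\|v\|_{L^6(B_{3/4})}\le C(K)$.

Next let $v_k=(v-k)_+$ with $k\ge0$, and test with $\eta^2v_k/z$. We obtain
\[
\int|\nabla(\eta v_k)|^2\le C\int(1+|\m|^2)|\nabla\eta|^2v_k^2+C\int\eta^2v_k.
\]
With $A_k=\{v>k\}\cap\operatorname{supp}\eta$, the Sobolev and H\"older inequalities give
\[
\|\eta v_k\|_{L^6}\le C(K)\big(\|\nabla\eta\|_\infty\|v_k\|_{L^3(A_k)}+|A_k|^{5/6}\big).
\]
For $k\ge1$, let $U_j$ be $1/k$ times the $L^3$ norm of $v_{k(1-2^{-j})}$ on the ball of radius
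$\frac12+2^{-j-2}$. By the last estimate and the inequalities of H\"older and Chebyshev,
$U_{j+1}\le C^{j+1}(U_j^{3/2}+U_j^3)$. Since $U_0\le C(K)/k$, we have $U_j\to0$ for a suitable $k=k(K)$.
Thus $v\le k$ in $B_{1/2}$. This means that $p\le p^+-\frac12e^{-k}(p^+-p^-)+\delta$ there, which proves
the claim.
\end{proof}

\begin{lemma}\label{le-eps}
There is $\eps>0$ such that every solution of \eqref{E} with $\|\nabla\m\|\le\eps$ and $\|\g\|\le1$
satisfies $\|\m\|_\infty\le1$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and a small $r_0>0$. Put $r_j=8^{-j}r_0$, $M_j=M(r_j)$ and $\omega_j=\omega(r_j)$. By
\eqref{psiinf} and the Lipschitz continuity of $p_*$,
\begin{equation}\label{start}
\omega_0\le C(\eps+r_0),\qquad M_0+M_1\le C\eps^2r_0^{-3}.
\end{equation}
The constants in this proof do not depend on $x$, $j$, $r_0$ or $\eps$.

Suppose that $M_0,\dots,M_j\le1$ for some $j\ge1$, and let $1\le i\le j$. By \eqref{cacc} in
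$B_{r_{i-1}}$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
r_i^{-1}\int_{B_{r_i}}(w^2+|\g||\m|)\le C\big(\omega_{i-1}^2+r_i^{1/2}\big)\le C.
\end{equation}
The last bound uses \eqref{pbasic}. Taking for $\zeta$ the square of a cut-off in \eqref{locen}, we get
$\int_{B_{r_i/2}}|\nabla\m|^2\le Cr_i$. By Sobolev's inequality, $\int_{B_{r_i/2}}|\m|^6\le Cr_i^3$.
Lemma \ref{le-osc} in $B_{r_i/2}$ gives
\[
\omega_{i+1}\le\lambda\omega_i+Cr_i^2\qquad(1\le i\le j)
\]
with a fixed $\lambda<1$. Since $\omega_1\le\omega_0$, it follows that
$\sum_{i\le j}\omega_i^2\le C(\omega_0^2+r_0^4)$. Now sum \eqref{mean} over $1\le i\le j$, and use
\eqref{err} and \eqref{start}:
\[
M_{j+1}\le M_1+C\big(\omega_0^2+r_0^{1/2}\big)\le C\big(\eps^2r_0^{-3}+r_0^{1/2}\big).
\]
Choose first $r_0$ and then $\eps$ so small that $M_0,M_1\le1$ and the right-hand side is at most $1$. By
induction, $M_j\le1$ for all $j$. Hence $|\m(x)|\le1$ at every Lebesgue point of $|\m|^2$.
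\end{proof}

\begin{lemma}\label{le-event}
Let $\gamma\ge1$. There is $\eps_0>0$ such that, for $\kappa>\kappa_c-\eps_0$, every weak solution with
$\m_t\in L^2(0,\infty;L^2)$ is strong and bounded in $X$ on some interval $[\tau,\infty)$.
\end{lemma}

\begin{proof}
If $\kappa_c>0$, the number $\eps$ in Lemma \ref{le-eps} is uniform for
$\kappa\in[\kappa_c/2,\kappa_c]$. Also $\vartheta=1$ for $\kappa\ge\kappa_c$. So by \eqref{stat} we can
choose $\eps_0$, and then $\delta\in(0,1]$ for each $\kappa>\kappa_c-\eps_0$, such that solutions of
\eqref{E} with $\|\g\|\le\delta$ satisfy $\|\nabla\m\|\le\eps$. By Lemmas \ref{le-eps} and \ref{le-bdd},
these solutions lie in $X$ and satisfy $\|\m\|_{H^2}\le K$ for a fixed $K$.

Call $t_0$ a good time if \eqref{E} holds at $t_0$ with $\g=-\m_t(t_0)$ and $\|\g\|\le\delta$. By Lemma
\ref{le-local}, the given weak solution is then strong on $[t_0,t_0+\tau_K]$, with
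$\|\m\|_{H^2}\le K'$. Choose $T$ such that $\int_T^\infty\|\m_t\|^2<\delta^2\tau_K/2$. Then every
subinterval of $[T,\infty)$ of length $\tau_K/2$ contains a good time. The claim follows with
$\tau=T+\tau_K$.
\end{proof}

\section{Stability of steady states. Proofs of the theorems}\label{s5}

We start with the long-time behaviour of bounded solutions. The argument for convergence to a single
limit is Simon's \cite{Si}.

\begin{lemma}\label{le-conv}
Let $n\in\{2,3\}$, and let $\m$ be strong and bounded in $X$ on $[\tau,\infty)$. Then
\begin{equation}\label{Ydec}
Y(t)^2\le C\int_{t-1}^tY^2\qquad\text{for }t\ge\tau+1,
\end{equation}
and the conclusions of Theorem \ref{th1} ii) hold.
\end{lemma}

\begin{proof}
Applying \eqref{ws} to time translates gives \eqref{YY} for $s\ge\tau$, and \eqref{Ydec} follows. By
\eqref{enid}, $Y^2$ is integrable, so $Y(t)\to0$.

Let $t_k\to\infty$. Along a subsequence, $\m(t_k)\to\m_\infty$ weakly in $X$ and uniformly. Then
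$F(\m(t_k))\to F(\m_\infty)$ in $L^2$. Since $f$ is maximal monotone, we can pass to the limit in
\eqref{E}. So $\m_\infty$ is a steady state.

Now let $\gamma$ be an integer. Then $f$ is a polynomial, and \eqref{E} shows that the convergence is
strong in $X$. The set $\mathcal K$ of limit points is therefore compact in $X$ and attracts the orbit.
On $\mathcal K$, the energy equals $\E_\infty=\lim\E(\m(t))$.

By Lemma \ref{A2}, the operator $-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla\,\cdot\,]$ is an isomorphism
from $H^3\cap H^1_0$ onto $H^1$. It depends polynomially on $\m\in X$. Hence the maps $P:X\to H^3$,
$F:X\to H^2$ and $\E:X\to\R$ are analytic. The gradient of $\E$ is
\[
\mathcal M(\m)=-\kappa\Delta\m+f(\m)-F(\m).
\]
Its derivative is the sum of the isomorphism $-\kappa\Delta:X\to L^2$ and a bounded operator $X\to H^2$.
The latter is compact as an operator into $L^2$, so $\mathcal M'(\m)$ is Fredholm of index zero.

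Apply Lemma \ref{A4} at each point of $\mathcal K$ and pass to a finite cover. We obtain $\theta<1$ such
that $(\E(\m(t))-\E_\infty)^\theta\le CY(t)$ for large $t$. If $\E(\m(t))=\E_\infty$ at some time, the
solution is stationary from then on. Otherwise \eqref{enid} gives
\[
Y\le-C\frac d{dt}\big(\E(\m)-\E_\infty\big)^{1-\theta}
\]
for large $t$. So $Y$ is integrable and $\m(t)$ converges in $L^2$. Thus $\mathcal K$ is a single point,
and $(\m,p)(t)$ converges in $H^2\times H^3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
Theorem \ref{th1} follows from Lemmas \ref{le-global} and \ref{le-conv}. Theorem \ref{th3} follows from
Lemmas \ref{le-event}, \ref{le-local}, \ref{le-conv} and \ref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemmas \ref{le-small} and \ref{le-min}, only the statements about decay remain. Put $y=\|\m\|^2$.
Identity \eqref{locen} with $\zeta=1$ reads
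\begin{equation}\label{L2}
\frac12y'+\kappa\|\nabla\m\|^2+\int|\m|^{2\gamma}=W.
\end{equation}
Set $H=(1-\sigma)\int|\m|^{2\gamma}$. By \eqref{ident} and $N-W_*\ge\mu y$,
\begin{equation}\label{L2b}
\frac12y'+\mu y+H+2\|\nabla\psi\|^2\le0.
\end{equation}
For $\kappa>\kappa_c$, this proves \eqref{decay}.

Let $\kappa=\kappa_c$, so that $\mu=0$ and $y$ is nonincreasing. By \eqref{quartic} and \eqref{WN},
$N-W\ge c_*W^2$. Distinguishing the cases $W\le N/2$ and $W>N/2$, we get
\[
-\frac12y'\ge N-W\ge\min\Big\{\frac N2,\frac{c_*N^2}4\Big\}\ge cy^2.
\]
Hence $y\le C/t$. If $1<\gamma<2$, then \eqref{L2b} also gives $y'\le-cy^\gamma$, and hence
$y\le Ct^{-1/(\gamma-1)}$. This completes the proof of \eqref{decay}.

To see that $\mu$ is optimal, let $\kappa>\kappa_c$. Let $\bv\in X$ be an eigenfunction for $\mu$ with
$\|\bv\|=1$, and take $\m_0=a\bv$ with $a>0$ small. The function $z=\int\m\cdot\bv$ satisfies
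\[
z'+\mu z=\int\big(w\nabla\psi+(\m\cdot\nabla\psi)\nabla p_*-(1-\sigma)f(\m)\big)\cdot\bv
\ge-C\|\m\|\|\nabla\psi\|-CH^{1-\frac1{2\gamma}}.
\]
By \eqref{L2b}, $\|\m\|\le ae^{-\mu t}$ and $\int_0^\infty e^{2\mu t}(H+\|\nabla\psi\|^2)\,dt\le a^2$.
Multiply the inequality for $z$ by $e^{\mu t}$, integrate, and use H\"older's inequality in time. If
$\gamma>1$, then $1-\frac1{2\gamma}>\frac12$, and otherwise $H=0$. So for small $a$,
\[
e^{\mu t}\|\m(t)\|\ge e^{\mu t}z(t)\ge a-Ca^2-C(1-\sigma)a^{2-1/\gamma}\ge a/2.
\]

It remains to prove ii). By Lemmas \ref{le-global} and \ref{le-event}, the solution is strong and
bounded in $X$ for large $t$. Integrate \eqref{L2} over $(t-2,t-1)$, using $W\le Cy$ and the
monotonicity of $y$. Since $\E(\m)-\E(\mathbf 0)\le J(\m)$ and the energy is nonincreasing, we obtain
\[
\E(\m(t-1))-\E(\mathbf 0)\le\int_{t-2}^{t-1}J(\m)\le Cy(t-2).
\]
Also $\lim\E(\m(t))\ge\E(\mathbf 0)$, by \eqref{Pi} and $y\to0$. So \eqref{Ydec} and \eqref{enid} give
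$Y(t)^2\le Cy(t-2)$. As $\|F(\m)\|\le C\|\m\|$, inequality \eqref{mono} yields
\[
\|\m(t)\|_{H^2}\le C\|\m(t-2)\|.
\]
Finally, $-\Delta\psi=\nabla\cdot(w\m)$ implies
$\|\psi\|_{H^3}\le C\|w\m\|_{H^2}\le C\|\m\|_{H^2}^2$. Now ii) follows from \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Identity \eqref{L2} also holds for $\gamma<1$, and $W\le\|\nabla p_*\|_\infty^2\,y$ by \eqref{ident}. In
particular, $\kappa_s\le\|\nabla p_*\|_\infty^2/\lambda_1$.

Fix $\kappa_0>0$ and let $\kappa\ge\kappa_0$. The Gagliardo--Nirenberg inequality
$\|\m\|\le C\|\nabla\m\|^{1-\gamma}\|\m\|_{2\gamma}^\gamma$ gives
$\kappa\|\nabla\m\|^2+\int|\m|^{2\gamma}\ge cy^{1/(2-\gamma)}$. Hence
\[
y'\le-cy^{1/(2-\gamma)}+Cy,
\]
with constants that depend on $\kappa_0$ but not on $\kappa$. The exponent is less than $1$. So there is
$\rho>0$ such that any solution which reaches $\|\m\|\le\rho$ vanishes after a finite time. In
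particular, every steady state with $\m\not\equiv\mathbf 0$ has $\|\m\|>\rho$.

If $\kappa>\kappa_s$, Theorem \ref{th1} ii) gives $\|\m(t)\|\to0$, and extinction follows. If
$\kappa_s>0$, take nonzero steady states with diffusivities $\kappa_k\to\kappa_s$. They are bounded in
$X$ by \eqref{L2}, \eqref{pbasic} and \eqref{key}. As in Lemma \ref{le-conv}, a subsequence converges
uniformly to a steady state for $\kappa_s$. The limit has $L^2$ norm at least $\rho$.

Finally, by \eqref{Pi} there is $\bv\in C_c^\infty$ with $\Pi(\bv)<\Pi(\mathbf 0)$. Multiplying $S$ by
$a$ multiplies $\Pi$ by $a^2$ and leaves $J$ unchanged. So for fixed $\kappa$ and large $a$ we have
$\E(\bv)<\E(\mathbf 0)$. By Theorem \ref{th1} ii) and the lower semicontinuity of $\E$, the solution
starting from $\bv$ accumulates at a steady state with energy below $\E(\mathbf 0)$. Hence
$\kappa_s>0$.
\end{proof}

\appendix
\section{Appendix}

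We list the standard results used above, for $n\in\{2,3\}$.

\begin{lemma}[Stampacchia \cite{St}]\label{A1}
Let $U\subset\R^n$ be bounded and open, and let $u\in H^1_0(U)$, $h_0\in L^\infty(U)$ and
$h_1\in L^6(U)$. Suppose that for all $k\ge0$,
\[
\int_U|\nabla(u-k)_+|^2\le\int_{\{u>k\}}\big(|h_0|(u-k)+h_1^2\big).
\]
Then $u\le C(n)\big(|U|^{2/n}\|h_0\|_{L^\infty}+|U|^{1/n-1/6}\|h_1\|_{L^6}\big)$.
\end{lemma}

\begin{lemma}\label{A2}
Let $\m\in X$ with $\|\m\|_{H^2}\le K$, and let $h\in H^1$. The solution $u\in H^1_0$ of
$-\nabla\cdot[(\mathbf I+\m\otimes\m)\nabla u]=h$ satisfies $\|u\|_{H^3}\le C(K)\|h\|_{H^1}$. In
particular, $\nabla P[\m]$ and $\m\cdot\nabla P[\m]$ are bounded in $H^2\subset L^\infty$ by a constant
depending on $K$.
\end{lemma}

\begin{proof}
The matrix $A=\mathbf I+\m\otimes\m$ is bounded in the algebra $H^2\subset W^{1,6}\subset C^{1/2}$, and
$h\in L^6$. The $C^{1,\alpha}$ and $W^{2,q}$ estimates \cite[Chapters 8 and 9]{GT} bound $\nabla u$ in
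$L^\infty$ and then $u$ in $W^{2,6}$. Hence $\nabla\cdot(\partial_kA\,\nabla u)\in L^2$. The usual $H^2$
estimate for the differentiated equation gives the claim. Near the boundary one differentiates in
tangential directions and recovers the remaining derivative from the equation.
\end{proof}

\begin{lemma}[{\cite[Chapters II--IV]{Br}}]\label{A3}
Extend $J$ to $L^2$ by $+\infty$ outside $H^1_0\cap L^{2\gamma}$.
\begin{itemize}
\item[i)] The domain of $\partial J$ is $X$, and
$\partial J(\bv)=\{-\kappa\Delta\bv+\xi:\ \xi\in f(\bv)\text{ a.e.}\}$. Every $\zeta\in\partial J(\bv)$
satisfies $\kappa\|\Delta\bv\|\le\|\zeta\|$.
\item[ii)] Let $G:L^2\to L^2$ be Lipschitz with constant $L$, and let $\m_0\in X$. Then
$\m_t+\partial J(\m)\ni G(\m)$, $\m(0)=\m_0$, has a unique locally Lipschitz solution. The right
derivative exists and satisfies the inclusion at every time, and
$\|\m_t(t)\|\le e^{Lt}\|\zeta-G(\m_0)\|$ for all $\zeta\in\partial J(\m_0)$. The function $J(\m(t))$ is
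locally absolutely continuous, with derivative $\int(G(\m)-\m_t)\cdot\m_t$.
\end{itemize}
\end{lemma}

Part i) is the perturbation theorem for sums of maximal monotone operators. It applies because the
Yosida approximations $f_\lambda$ are monotone, Lipschitz and zero at the origin, so that
$-\int f_\lambda(\bv)\cdot\Delta\bv\ge0$ for all $\bv\in X$.

\begin{lemma}[{\L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}}]\label{A4}
Let $\E:X\to\R$ be analytic, and suppose that its $L^2$ gradient $\mathcal M$ is an analytic map
$X\to L^2$. Let $\mathcal M(\m_\infty)=0$, and let $\mathcal M'(\m_\infty):X\to L^2$ be Fredholm of index
zero. Then there are $\theta\in[\frac12,1)$ and $C>0$ such that
$|\E(\m)-\E(\m_\infty)|^\theta\le C\|\mathcal M(\m)\|$ for all $\m$ in a neighbourhood of $\m_\infty$ in
$X$.
\end{lemma}

\end{document}
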